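\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Almost primes in short progressions]{Almost primes in short arithmetic progressions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pandey's theorem that almost all progressions $\{x-L<n\le x: n\equiv a\ (q)\}$, with $(a,q)=1$ and $x\in[X,2X]$, contain a number with at most two prime factors once $L/(\varphi(q)\log X)\to\infty$. We obtain the same lower bound and the same exceptional set. The inputs are the fundamental lemma, the main terms of the linear sieve, and Weil's bound. Well-factorable weights are not needed.
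\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $X$ be large, let $L\ll X$ and $q\ge1$, and put
\[
 A=\frac{L}{\varphi(q)\log X}.
\]
On average, a reduced class modulo $q$ meets an interval of length $L$ near $X$ in about $A$ primes. Random models predict that almost all of these progressions contain a prime when $A\to\infty$. For $q=1$, Heath-Brown~\cite{He} derived this from the Riemann hypothesis and a pair correlation conjecture.

For almost primes there are unconditional results. Friedlander~\cite{Fr1} reached the predicted length for $q=1$, allowing a bounded number of prime factors. With at most two prime factors, Mikawa~\cite{Mi} treated $L\asymp X$ under the condition $A/\log^5X\to\infty$, and Matom\"aki~\cite{Ma} treated $q=1$ with $A\to\infty$ arbitrarily slowly. Pandey then proved the following theorem, which we reprove here.

\begin{theorem}[{\cite{Pa}}]\label{thm:main}
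Let $c>0$ be a small enough constant. Suppose that $X$ is large, $q\ge1$, $2\le L\ll X$ and $1\ll A\le X^c$. Let $\mc E$ be the set of $(a,x)\in(\ZZ/q\ZZ)^\times\times[X,2X]$ for which
\[
 \#\{x-L<n\le x:\ n\equiv a\ (q),\ \Omega(n)\le2,\ p\mid n\Rightarrow p>X^{1/8}\}\le cA.
\]
Then $\mc E$ has measure $\ll\varphi(q)X/A$.
\end{theorem}

Here $n$ runs over positive integers. The condition $L\ll X$ is a standing assumption in~\cite{Pa}. It is necessary, since only $O(X/\log X)$ integers up to $2X$ are free of primes $p\le X^{1/8}$.

As in~\cite{Mi,Ma,Pa}, we build a minorant from Richert's weights~\cite{Ri} and bound its variance. As in~\cite{Ma,Pa}, small primes are sifted separately. The argument becomes simpler in two places.

The main change is in the off-diagonal terms, where a level beyond $X^{1/2}$ is required. Matom\"aki reaches $X^{5/9}$ using well-factorable weights, Vaughan's identity and the spectral estimates of Deshouillers and Iwaniec. Pandey reaches about $X^{17/31}$ with Weil's bound, after decomposing both copies of the sieve weights into convolutions. We factor only one of the two moduli and let the other be the variable of the Kloosterman sum. Weil's bound then handles \emph{arbitrary} bounded coefficients on the products $mr$ with $m\le X^{4/9-\eps}$ and $r\le X^{1/9-\eps}$ (Proposition~\ref{prop:corr}). Since only the support matters, we can use Rosser's weights unmodified, let their level depend on the prime in Richert's sum, and replace the vector sieve by a splitting according to sign. Keeping one factor of a modulus fixed in Cauchy--Schwarz is a familiar device in the study of primes in progressions; see~\cite{FoI,Zh}.

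The second change is in the main term of the variance. We do not evaluate it. It is the variance over a complete period, which we bound by a weighted second moment using a $2\times2$ inequality at each prime (Proposition~\ref{prop:period}). This replaces the computations of \cite[Lemma 6.18]{FI} and \cite[Lemma 6.1]{Ma}. The second moment is then bounded by an idea of Selberg and of Friedlander and Iwaniec, described in Friedlander's note~\cite{Fr2}: estimate one copy of the sieve by the divisor function, and read what remains as a sieve main term of higher dimension.

\subsection{Notation and conventions}
The constant $c$ and all implied constants may depend on those in $L\ll X$ and $A\gg1$. The number $\eps>0$ is arbitrarily small and may change from line to line, and implied constants may depend on it. We write $n\sim D$ for $D\le n<2D$, $e(t)=e^{2\pi it}$, and $\hat\Phi(\xi)=\int\Phi(t)e(-\xi t)\,dt$. In $e(a\bar d/k)$, the inverse $\bar d$ is taken modulo $k$.

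The divisor function is $\tau$, and $\tau_P(n)=\tau((n,P))$. We let $\Pi(u,v)$ be the product of the primes $p\nmid q$ with $u\le p<v$.

For a periodic function $F$ on $\ZZ$, its mean over a period is $\EE F$. By the Chinese remainder theorem, $\EE[F_1F_2]=\EE F_1\cdot\EE F_2$ when the periods are coprime.

\section{Standard lemmas}

Besides Mertens' estimates and the divisor bound, we use two elementary facts. For $a\ne0$ and $(d,q)=1$,
\begin{equation}\label{eq:elem}
 \sum_{n\le Y}(a,n)\le\tau(|a|)Y,\qquad
 \sum_{\substack{n\le Y,\ d\mid n\\(n,q)=1}}1=\frac{\varphi(q)}q\frac Yd+O(\tau(q)).
\end{equation}
The first holds because each value $b$ of $(a,n)$ occurs at most $Y/b$ times. The second is M\"obius inversion.

\subsection{Incomplete Kloosterman sums}
\begin{lemma}\label{lem:weil}
For integers $a$ and $k\ge1$, and $D\ge1$,
\[
 \sum_{\substack{d\sim D\\(d,k)=1}}e\Big(\frac{a\bar d}k\Big)\ll(a,k)^{1/2}k^{1/2+\eps}\Big(1+\frac Dk\Big).
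\]
\end{lemma}
\begin{proof}
The sum equals $k^{-1}\sum_{b\,(k)}S(a,b;k)\sum_{d\sim D}e(-bd/k)$. Weil's bound \cite[Corollary 11.12]{IK} gives $|S(a,b;k)|\le\tau(k)(a,k)^{1/2}k^{1/2}$. The absolute values of the geometric sums add up to $O(D+k\log 2k)$.
\end{proof}

\subsection{Sieve weights}
We quote two textbook results. The first is the fundamental lemma in dimension $4$.

\begin{lemma}[{\cite[Lemma 6.8]{FI}}]\label{lem:fund}
Let $P$ be a product of distinct primes less than $w$, and let $s$ exceed an absolute constant. There are real numbers $\rho_b^\pm$ with $|\rho_b^\pm|\le1$, supported on $b\mid P$ with $b\le w^s$, such that $\theta^\pm(n)=\sum_{b\mid n}\rho_b^\pm$ satisfy
\[
 \theta^-(n)\le\one_{(n,P)=1}\le\theta^+(n).
\]
Moreover,
\[
 \sum_b\rho_b^\pm g(b)=\big(1+O_K(e^{-s})\big)\prod_{p\mid P}(1-g(p))
\]
for every multiplicative $g$ with $0\le g(p)<1$ and $\prod_{u\le p<v}(1-g(p))^{-1}\le K(\log v/\log u)^4$ for all $2\le u<v$.
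\end{lemma}

The second is the linear sieve, at sifting ratios $3$ and $4$. Let $\mc D^+(Q)$, respectively $\mc D^-(Q)$, consist of the products $p_1\cdots p_r$, with $r\ge 0$ and $p_1>\dots>p_r$, such that $p_1\cdots p_{j-1}p_j^3<Q$ for all odd, respectively all even, $j\le r$.

\begin{lemma}[{\cite[(6.26), (6.27), (12.1)--(12.5)]{FI}}]\label{lem:linear}
Let $P$ be a product of distinct primes, all less than $Q^{1/3}$ for the sign $+$, and all less than $Q^{1/4}$ for the sign $-$. The functions
\[
 \sigma^\pm(n;Q,P)=\sum_{d\mid(n,P),\ d\in\mc D^\pm(Q)}\mu(d)
\]
satisfy $\sigma^-\le\one_{(n,P)=1}\le\sigma^+$. As $Q\to\infty$, uniformly in $P$,
\[
 \EE\sigma^+\le\Big(\frac{2e^\gamma}3+o(1)\Big)\frac{\varphi(P)}P,\qquad
 \EE\sigma^-\ge\Big(\frac{e^\gamma\log3}2+o(1)\Big)\frac{\varphi(P)}P.
\]
\end{lemma}

We also use an observation of Iwaniec~\cite{Iw} about the support.

\begin{lemma}\label{lem:split}
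If $Q=Q_1Q_2$ with $Q_1,Q_2\ge1$, then every $d$ occurring in $\sigma^\pm(n;Q,P)$ is a product $d_1d_2$ with $d_1\le Q_1$ and $d_2\le Q_2$.
\end{lemma}
\begin{proof}
We have $p_1\cdots p_{j-1}p_j^2<Q$ for every $j$. This is clear for $j=1$, and otherwise follows from the defining condition at $j$ or at $j-1$. So if $p_1\cdots p_{j-1}=d_1d_2$ with $d_i\le Q_i$, then $(d_1p_j)(d_2p_j)<Q_1Q_2$, and $p_j$ can be attached to one of the two factors.
\end{proof}

\section{Setup}
\subsection{The weighted sieve}
Let $s$ be a large absolute constant, to be fixed in \S\ref{sec:mean}. Put
\[
 T=X^{1/36.1},\qquad z=T^5,\qquad y=T^{17},\qquad N=T^{4.01},\qquad w=T^{1/(100s)}.
\]
Thus $z>X^{1/8}$ and $N^9=X^{1-1/3610}$. Write
\[
 P_0=\Pi(2,w),\qquad P_1=\Pi(w,y),\qquad P=P_0P_1,\qquad V=\varphi(P_0)/P_0.
\]
The hypotheses give $q\ll X$, so $q$ has boundedly many prime factors $p\ge w$. By Mertens' theorem, uniformly for $v\ge w$,
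\begin{equation}\label{eq:mertens}
 V\asymp\frac q{\varphi(q)\log X},\qquad
 \prod_{p\mid\Pi(w,v)}\Big(1-\frac1p\Big)=(1+o(1))\frac{\log w}{\log v}.
\end{equation}

Write $t_p=\log p/\log T$. For $z\le p<y$ choose the level
\[
 Q_p=\begin{cases}T^{20}/p&\text{if }p\le T^{16},\\ T^{18}/p&\text{if }p>T^{16},\end{cases}
\]
so that $w<Q_p^{1/3}\le z$. The functions
\[
 \sigma^-(n)=\sigma^-\big(n;T^{20},\Pi(w,z)\big),\qquad
 \sigma_p^+(n)=\sigma^+\big(n;Q_p,\Pi(w,Q_p^{1/3})\big)
\]
then satisfy $\sigma^-\le\one_{(n,\Pi(w,z))=1}\le\sigma_p^+$. We use Richert's weights in the form
\[
 G(n)=14.8\,\sigma^-(n)-\sum_{p\mid(n,\Pi(z,y))}(17-t_p)\,\sigma_p^+(n)=\sum_{d\mid n}\alpha_d.
\]
Here $\alpha_d$ is supported on $d\mid P_1$. Each $d$ arises at most once, since $p$ is its only prime factor $\ge z$ if it has one. Hence $|\alpha_d|\le15$.

To sift the primes below $w$, take $\theta^\pm$ from Lemma~\ref{lem:fund} for the product $P_0$. Their level is $w^s=T^{0.01}$. Write $G=G_+-G_-$ with $G_\pm(n)=\sum_{d\mid n}\max(\pm\alpha_d,0)$, and define
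\[
 f=G_+\theta^--G_-\theta^+.
\]
Finally, let
\[
 \mc F=\{mr:\ 1\le m\le N^4,\ 1\le r\le N\},
\]
a set of integers that is closed under taking divisors.

\begin{lemma}\label{lem:f}
\textup{(i)} We have $f(n)=\sum_{d\mid n}\lambda_d$, where $|\lambda_d|\le15$ and $\lambda$ is supported on divisors of $P$ lying in $\mc F\cup[1,N^{9/2}]$.

\textup{(ii)} Let $1\le n\le2X$ and $(n,q)=1$. Then $f(n)\le51$. Also $f(n)\le0$ unless $n$ has at most two distinct prime factors, all of them $\ge z$.
\end{lemma}
\begin{proof}
(i) For $d\mid P_1$ and $b\mid P_0$, the coefficient $\lambda_{db}$ is $\alpha_d\rho_b^-$ or $\alpha_d\rho_b^+$, according to the sign of $\alpha_d$. If $d$ comes from a term with $p>T^{16}$, then $db\le T^{18.01}\le N^{9/2}$. Otherwise, apply Lemma~\ref{lem:split} to $T^{20}=T^{16}\cdot T^4$ or to $Q_p=(T^{16}/p)\cdot T^4$. This gives $d=d_1d_2$ with $d_1\le T^{16}$ and $d_2\le T^4$, so $db=d_1\cdot d_2b\in\mc F$.

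(ii) As $G_\pm\ge0$,
\[
 f(n)\le G(n)\one_{(n,P_0)=1}\le\one_{(n,\Pi(2,z))=1}\Big(14.8-\sum_{p\mid n,\ p<y}(17-t_p)\Big).
\]
Removing the condition $p<y$ can only increase the bracket. Since $\sum_{p\mid n}t_p\le36.2$, the bracket is at most $51-17\omega(n)$, where $\omega(n)$ counts distinct prime factors.
\end{proof}

\subsection{Reduction to two estimates}
Let $H=\lfloor\min(L,X/3)/q\rfloor$. Since $L/q\gg(\varphi(q)/q)\log X\to\infty$, we have
\[
 H\asymp L/q,\qquad HV\asymp A,\qquad H\le X^c\log X.
\]
Put
\[
 F=f-\EE f,\qquad Z(n)=\sum_{0\le j<H}F(n-jq).
\]
We will prove that
\begin{equation}\label{eq:mean}
 \EE f\gg V,
\end{equation}
\begin{equation}\label{eq:var}
 \sum_{\substack{2X/3<n\le2X\\(n,q)=1}}Z(n)^2\ll\frac{HX}{\log X}.
\end{equation}

These imply Theorem~\ref{thm:main}. Given $(a,x)\in\mc E$, let $n$ be the largest integer $\le x$ with $n\equiv a\ (q)$. The numbers $n-jq$ with $0\le j<H$ lie in $(x-L,x]\cap(2X/3,2X]$. There are $O(HX/z)$ values of $n$ for which one of them is divisible by the square of a prime $p\ge z$.

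For any other $n$ arising from $\mc E$, Lemma~\ref{lem:f}(ii) gives $\sum_jf(n-jq)\le51cA$. On the other hand, $H\,\EE f\gg A$ by \eqref{eq:mean}. So $|Z(n)|\gg A$ if $c$ is small, and by \eqref{eq:var} there are $O(HX/(A^2\log X))$ such $n$.

Each $n$ comes from a set of pairs $(a,x)$ of measure at most $q$. As $z\ge A^2\log X$ for small $c$, the measure of $\mc E$ is
\[
 \ll\frac{qHX}{A^2\log X}\le\frac{\varphi(q)X}A.
\]

\subsection{The main term}\label{sec:mean}
We now prove \eqref{eq:mean}. By Lemma~\ref{lem:linear} and \eqref{eq:mertens},
\[
 \EE\sigma^-\ge(2e^\gamma\log3+o(1))\frac{\log w}{20\log T},\qquad
 \EE\sigma_p^+\le(2e^\gamma+o(1))\frac{\log w}{\log Q_p}.
\]
Also $\EE[\one_{p\mid n}\sigma_p^+]=p^{-1}\EE\sigma_p^+$. Summing over $p$ by Mertens' estimate, we get $\EE G\ge 2e^\gamma(J+o(1))/(100s)$, where
\begin{align*}
 J&=\frac{14.8}{20}\log3-\int_5^{16}\frac{17-t}{t(20-t)}\,dt-\int_{16}^{17}\frac{17-t}{t(18-t)}\,dt\\
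 &=0.74\log3-\Big(\frac{17}{20}\log\frac{16}5-\frac3{20}\log\frac{15}4\Big)-\Big(\frac{17}{18}\log\frac{17}{16}-\frac{\log2}{18}\Big)\\
 &>0.812-0.791-0.019>0.
\end{align*}
Next, $\EE G_\pm\le15\prod_{w\le p<y}(1+1/p)\ll s$, and Lemma~\ref{lem:fund} with $g(b)=1/b$ gives $\EE\theta^\pm=(1+O(e^{-s}))V$. Neither implied constant depends on $s$. Since $(P_0,P_1)=1$, it follows that
\[
 \EE f=V\big(\EE G+O(se^{-s})\big).
\]
Fixing $s$ large enough proves \eqref{eq:mean}.

\section{Type I sums on average}

We first bound the variance over a complete period, for a general function. The reduction to the sum $\sum d\xi_d^2$ in the proof goes back to Friedlander~\cite{Fr1}; see also \cite[\S6.10]{FI}.

\begin{proposition}\label{prop:period}
Let $P$ be squarefree and coprime to $q$, and let $f(n)$ be any real function of $(n,P)$. For every integer $H\ge1$,
\[
 \EE\bigg[\Big(\sum_{0\le j<H}f(n-jq)-H\,\EE f\Big)^2\bigg]\ll H\,\EE[f^2\tau_P].
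\]
\end{proposition}
\begin{proof}
Consider the Ramanujan sums
\[
 c_d(n)=\sum_{\substack{b\,(d)\\(b,d)=1}}e(bn/d)=\prod_{p\mid d}(p\one_{p\mid n}-1),\qquad d\mid P.
\]
They form a basis for the functions of $(n,P)$. Write $f=\sum_{d\mid P}\xi_dc_d$, so that $\xi_1=\EE f$. By Parseval's identity, the left-hand side equals
\[
 \sum_{d\mid P,\ d>1}\xi_d^2\sum_{\substack{b\,(d)\\(b,d)=1}}\Big|\sum_{0\le j<H}e(jbq/d)\Big|^2.
\]
Complete periods contribute nothing to the sum over $j$, so we may replace $H$ by its least nonnegative residue $H_d$ modulo $d$. Extending the middle sum to all $b$ modulo $d$ then bounds it by $dH_d\le dH$. It therefore suffices to show that
\begin{equation}\label{eq:tensor}
 \sum_{d\mid P}d\xi_d^2\le\prod_{p\mid P}\Big(1+\frac4{p^2}\Big)\,\EE[f^2\tau_P].
\end{equation}

Suppose first that $P=p$ is prime. Let $f$ take the value $v$ on multiples of $p$ and $u$ elsewhere. Then $\xi_p=(v-u)/p$ and $\EE[f^2]=\xi_1^2+(p-1)\xi_p^2$. Using $(v-u)^2\le2u^2+2v^2$, we find
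\begin{align*}
 \xi_1^2+p\xi_p^2&=\Big(1-\frac1p\Big)u^2+\frac{v^2}p+\frac{(v-u)^2}{p^2}\\
 &\le\Big(1+\frac4{p^2}\Big)\Big(\Big(1-\frac1p\Big)u^2+\frac{2v^2}p\Big),
\end{align*}
which is \eqref{eq:tensor}. For general $P$, the linear map $f\mapsto(\xi_d)$ is the tensor product of these $2\times2$ maps over $p\mid P$. The forms $\EE[f^2\tau_P]$ and $\sum d\xi_d^2$ are likewise the tensor products of their versions at each prime. Operator norms between Euclidean spaces multiply under tensor products, so \eqref{eq:tensor} follows.
\end{proof}

The weight $\tau_P$ cannot simply be omitted. For $f=c_P$, $q=1$ and $H=\lfloor P/2\rfloor$, the left-hand side is $\gg P^2$, whereas $H\,\EE[f^2]\le P\varphi(P)$.

We return to the function $f$ of \S3. Fix a smooth $\Phi$ with $\one_{[2/3,2]}\le\Phi\le\one_{[1/2,3]}$. Let $X_q=\hat\Phi(0)X\varphi(q)/q$, so that $X_qV\asymp X/\log X$. For $0\le i,j<H$ define
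\[
 C_{ij}=\sum_{(n,q)=1}\Phi\Big(\frac nX\Big)F(n-iq)F(n-jq)-X_q\,\EE[F(n-iq)F(n-jq)].
\]
Inserting $\Phi(n/X)$ and opening the square shows that the left-hand side of \eqref{eq:var} is at most $S_1+S_2+S_3$, where
\[
 S_1=X_q\,\EE[Z^2],\qquad S_2=\sum_{i\ne j}C_{ij},\qquad S_3=\sum_iC_{ii}.
\]

\section{Bounding the variance}

\subsection{Bounding $S_1$ and $S_3$}
Let $W=2\theta^+-\theta^-$. Since $\theta^+\ge\max(0,\theta^-)$, we have
\begin{equation}\label{eq:W}
 |\theta^\pm|\le W\le3\tau_{P_0},\qquad |f|\le15\,\tau_{P_1}W.
\end{equation}
We bound the second moment of $W$ by the device from~\cite{Fr2}. Let $g$ be multiplicative with $g(p)=4/(p+3)$. This satisfies the hypothesis of Lemma~\ref{lem:fund} with an absolute $K$. For $b\mid P_0$,
\[
 \EE[\one_{b\mid n}\tau_{P_0}^2]=\prod_{p\mid b}\frac4p\prod_{p\mid P_0/b}\Big(1+\frac3p\Big)=g(b)\prod_{p\mid P_0}\Big(1+\frac3p\Big).
\]
Hence Lemma~\ref{lem:fund} gives
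\begin{equation}\label{eq:W2}
 \EE[W^2\tau_{P_0}]\le3\,\EE[W\tau_{P_0}^2]\ll\prod_{p\mid P_0}\Big(1+\frac3p\Big)\Big(1-\frac4{p+3}\Big)=V.
\end{equation}

Since $\EE[\tau_{P_1}^3]=\prod_{p\mid P_1}(1+7/p)\ll1$, it follows from \eqref{eq:W} and \eqref{eq:W2} that $\EE[f^2\tau_P]\ll V$. Proposition~\ref{prop:period} now yields
\begin{equation}\label{eq:S1}
 S_1\ll X_qHV\ll HX/\log X.
\end{equation}

For $1\le n\le3X$ we have $\tau_{P_1}(n)\ll1$, because $w$ is a fixed power of $X$. Also $(\EE f)^2\le\EE[f^2]\ll V$. Thus $F(n)^2\ll W(n)^2+V$ for these $n$. Expanding $W^2$, whose level is $T^{0.02}$, and using \eqref{eq:elem} and \eqref{eq:W2}, we get
\[
 C_{ii}\le\sum_{\substack{1\le n\le3X\\(n,q)=1}}F(n)^2\ll X_q\big(\EE[W^2]+V\big)+T^{0.02}\tau(q)\ll\frac X{\log X}.
\]
Therefore
\begin{equation}\label{eq:S3}
 S_3\le O(HX/\log X).
\end{equation}

\subsection{Bounding $S_2$}
From here on, the only property of the coefficients that we use, apart from boundedness, is their support.

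\begin{proposition}\label{prop:corr}
Let $N\ge1$ with $N^9\le X$. Let $F(n)=\sum_{d\mid n}a_d$, where $(a_d)$ is any bounded sequence supported on $\mc F\cup[1,N^{9/2}]$. For $Y\le X$ and distinct integers $h_1,h_2\in[0,Y]$,
\begin{multline*}
 \sum_n\Phi\Big(\frac nY\Big)F(n-h_1)F(n-h_2)\\
 =\hat\Phi(0)Y\,\EE[F(n-h_1)F(n-h_2)]+O(X^{1/2+\eps}N^{9/2}).
\end{multline*}
\end{proposition}

We first deduce the bound for $S_2$. The proposition applies to $F=f-\EE f$ by Lemma~\ref{lem:f}(i), since subtracting $\EE f=O(1)$ changes only the coefficient at $d=1$. If $b\mid q$, then $(b,P)=1$. So $F(bn)=F(n)$, and the substitution $n\mapsto bn$ preserves means modulo $P$. Detecting $(n,q)=1$ by M\"obius inversion, we obtain
\begin{multline*}
 C_{ij}=\sum_{b\mid q}\mu(b)\bigg(\sum_n\Phi\Big(\frac n{X/b}\Big)F\Big(n-\frac{iq}b\Big)F\Big(n-\frac{jq}b\Big)\\
 -\hat\Phi(0)\frac Xb\,\EE\Big[F\Big(n-\frac{iq}b\Big)F\Big(n-\frac{jq}b\Big)\Big]\bigg).
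\end{multline*}
For $i\ne j$, apply the proposition with $Y=X/b$, recalling that $Hq\le X/3$. As $N^9=X^{1-1/3610}$ and $H\le X^c\log X$, we conclude for $c\le10^{-4}$ that
\begin{equation}\label{eq:S2}
 S_2\ll H^2X^{1-1/7220+\eps}\ll HX/\log X.
\end{equation}

The proposition rests on the following estimate. The coefficient $\beta$ may depend jointly on its three arguments, and this is why the sieve weights need not factor.

\begin{lemma}\label{lem:bilinear}
Let $h$ be an integer, let $1\le|h|,D,M,R,\Lambda\le X^2$, and let $|\beta(m,r,\ell)|\le1$. Then
\[
 \mc B=\frac1\Lambda\sum_{d\sim D}\sum_{m\sim M}\bigg|\sum_{\substack{r\sim R\\(mr,d)=1}}\sum_{0<|\ell|\le\Lambda}\beta(m,r,\ell)\,e\Big(\frac{h\ell\bar d}{mr}\Big)\bigg|
\]
satisfies
\[
 \mc B^2\ll X^\eps\Big(\frac{D^2M^2R}\Lambda+DM^{5/2}R^3+D^2M^{3/2}R\Big).
\]
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz in $d$ and $m$, open the square, and move the sum over $d$ inside. With $\Delta=\ell r'-\ell'r$, this gives
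\[
 \mc B^2\ll\frac{DM}{\Lambda^2}\sum_{m\sim M}\sum_{r,r'\sim R}\ \sum_{0<|\ell|,|\ell'|\le\Lambda}\bigg|\sum_{\substack{d\sim D\\(d,mrr')=1}}e\Big(\frac{h\Delta\bar d}{mrr'}\Big)\bigg|.
\]
By the divisor bound, $O(X^\eps\Lambda R)$ quadruples $(r,r',\ell,\ell')$ have $\Delta=0$. Estimated trivially, they give the first term.

For $\Delta\ne0$, Lemma~\ref{lem:weil} bounds the inner sum by
\[
 \ll X^\eps(h\Delta,mrr')^{1/2}\Big(M^{1/2}R+\frac D{M^{1/2}R}\Big).
\]
Since $(h\Delta,r)=(h\ell r',r)$ and $(h\Delta,r')=(h\ell'r,r')$, we have
\[
 (h\Delta,mrr')^{1/2}\le(h\Delta,m)\big((h\ell r',r)+(h\ell'r,r')\big).
\]
Apply \eqref{eq:elem} to the sum over $m$, and then to the sum over $r$ in the first summand and over $r'$ in the second. The sum of the right-hand side over all five variables, with $\Delta\ne0$, is then $O(X^\eps MR^2\Lambda^2)$. This gives the other two terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
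The error term is $\sum_{d_1,d_2}a_{d_1}a_{d_2}\mc R(d_1,d_2)$, where
\[
 \mc R(d_1,d_2)=\sum_{\substack{n\equiv h_1\,(d_1)\\ n\equiv h_2\,(d_2)}}\Phi\Big(\frac nY\Big)-\one_{(d_1,d_2)\mid h_2-h_1}\frac{\hat\Phi(0)Y}{[d_1,d_2]}.
\]
This vanishes unless $\delta=(d_1,d_2)$ divides $h_2-h_1$. In that case write
\[
 d_1=\delta d,\qquad d_2=\delta k,\qquad h_2-h_1=\delta h,\qquad Y=\delta Y_1,
\]
so that $(d,k)=1$ and $1\le|h|\le Y_1\le X$. The two congruences say that $n=h_1+\delta d\nu$ with $\nu\equiv h\bar d\ (k)$. Apply Poisson summation in $\nu$. The zero frequency cancels the subtracted term, leaving
\begin{equation}\label{eq:poisson}
 \mc R(\delta d,\delta k)=\frac1k\sum_{\ell\ne0}e\Big(\frac{h\ell\bar d}k\Big)\int\Phi\Big(\frac{h_1}Y+\frac{td}{Y_1}\Big)e\Big(-\frac{\ell t}k\Big)\,dt.
\end{equation}
The $\ell$th term has absolute value $u|\hat\Phi(\ell u)|$, where $u=Y_1/(dk)$. In particular $\mc R(d_1,d_2)\ll1$. Hence the pairs with $d_1,d_2\notin\mc F$ contribute $O(N^9)$, which is acceptable because $N^9\le X$.

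The other pairs have either $d_2\in\mc F$, or $d_2\notin\mc F$ and $d_1\in\mc F$. In the second case we exchange the indices $1$ and $2$. There are $O(X^\eps)$ choices of $\delta$, and $\delta k\in\mc F$ implies $k\in\mc F$. So in both cases it suffices to prove, for fixed $\delta$ and any $|b_k|\le1$, that
\begin{equation}\label{eq:goal}
 \sum_{d\le N^5}\bigg|\sum_{\substack{k\in\mc F\\(k,d)=1}}b_k\,\mc R(\delta d,\delta k)\bigg|\ll X^{1/2+\eps}N^{9/2}.
\end{equation}

For each $k\in\mc F$ choose one factorization $k=mr$ with $m\le N^4$ and $r\le N$. Split the sum into $O(\log^3X)$ pieces with $d\sim D$, $m\sim M$ and $r\sim R$, where
\[
 1\le D\le N^5,\qquad 1\le M\le N^4,\qquad 1\le R\le N.
\]
In one such piece put $\Lambda=X^\eps DMR/Y_1\le X^2$. The terms of \eqref{eq:poisson} with $|\ell|>\Lambda$ have $|\ell|u\gg X^\eps$, so they contribute $O(1)$ in total by the rapid decay of $\hat\Phi$. If $\Lambda<1$, nothing else remains.

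Otherwise, take the integral over $t$ outside. It is supported on $|t|\le3Y_1/D$. The factor $\Phi(h_1/Y+td/Y_1)$ does not involve $k$ or $\ell$, so we may bound it by $1$. For fixed $t$, define
\[
 \beta(m,r,\ell)=b_{mr}\,\frac{MR}{mr}\,e\Big(-\frac{\ell t}{mr}\Big)
\]
when $(m,r)$ is one of the chosen factorizations, and $\beta(m,r,\ell)=0$ otherwise. By the triangle inequality in $m$, the rest of the piece is
\[
 \ll\frac{Y_1\Lambda}{DMR}\sup_t\mc B=X^\eps\sup_t\mc B.
\]
Since $\Lambda\ge DMR/X$, Lemma~\ref{lem:bilinear} gives
\begin{align*}
 \mc B^2&\ll X^\eps\big(XDM+DM^{5/2}R^3+D^2M^{3/2}R\big)\\
 &\le X^\eps\big(XN^9+N^{18}+N^{17}\big)\ll X^{1+\eps}N^9.
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Collecting bounds}
By \eqref{eq:S1}, \eqref{eq:S3} and \eqref{eq:S2}, we have $S_1+S_2+S_3\ll HX/\log X$. This is \eqref{eq:var}, and the proof of Theorem~\ref{thm:main} is complete.

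\begin{thebibliography}{99}
\bibitem{FoI} \'E. Fouvry and H. Iwaniec, \emph{Primes in arithmetic progressions}, Acta Arith. \textbf{42} (1983), 197--218.
\bibitem{Fr1} J. B. Friedlander, \emph{Sifting short intervals}, I and II, Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 9--15, and \textbf{92} (1982), 381--384.
\bibitem{Fr2} J. B. Friedlander, \emph{A weaker but simpler sieve inequality}, arXiv:2607.05707.
\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, AMS Colloquium Publications 57, 2010.
\bibitem{He} D. R. Heath-Brown, \emph{Gaps between primes, and the pair correlation of zeros of the zeta-function}, Acta Arith. \textbf{41} (1982), 85--99.
\bibitem{Iw} H. Iwaniec, \emph{A new form of the error term in the linear sieve}, Acta Arith. \textbf{37} (1980), 307--320.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloquium Publications 53, 2004.
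\bibitem{Ma} K. Matom\"aki, \emph{Almost primes in almost all very short intervals}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1061--1097.
\bibitem{Mi} H. Mikawa, \emph{Almost-primes in arithmetic progressions and short intervals}, Tsukuba J. Math. \textbf{13} (1989), 387--401.
\bibitem{Pa} M. Pandey, \emph{Numbers with at most $2$ prime factors in short arithmetic progressions}, arXiv:2307.14890.
\bibitem{Ri} H.-E. Richert, \emph{Selberg's sieve with weights}, Mathematika \textbf{16} (1969), 1--22.
\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.
\end{thebibliography}

\end{document}
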